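\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[comma,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\oq}{\overline{\mathbf{q}}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
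\newcommand{\tX}{\widetilde{\mathbf{X}}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\bnull}{\mathbf{0}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Ergodic properties of arbitrary multitype\\ Galton--Watson processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The multitype Galton--Watson processes with immigration that have a stationary distribution are characterized by finitely many explicit integral tests. Nothing is assumed about the offspring and immigration laws: the mean matrix may be reducible, periodic or critical, and it may have infinite entries. In the same generality the rate of convergence is estimated from both sides, and necessary and sufficient conditions are given for geometric ergodicity and for the finiteness of the stationary moments of every positive order. The exact range of geometric rates in polynomially weighted norms is also determined.
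\end{abstract}

\section{Introduction}

For a single-type Galton--Watson process it has long been known when immigration and extinction balance each other. Let $f$ and $h$ be the offspring and immigration generating functions, with $0<f'(1)\leq1$ and $f(s)\not\equiv s$. \citet{foster71} showed that a stationary distribution exists exactly when $\int_0^1(1-h(s))/(f(s)-s)\,ds<\infty$. This can happen in the critical case too, if the offspring variance is infinite. The multitype problem was taken up by \citet{quine70}, and \citet{kaplan73} solved it for positively regular mean matrices. \citet{szucs14} removed positive regularity for subcritical processes with finite offspring means. He found a logarithmic moment criterion, characterized the finiteness of the stationary moments (see also \citealp{kevei20}), and proved geometric ergodicity with an unspecified rate. For one type, geometric convergence goes back to \citet{pakes70}.

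Less is known beyond the subcritical case. Reducible critical processes with immigration were studied by \citet{foster78} and recently by \citet{barczy26}, under second moment assumptions which lead to growth rather than stationarity. Without immigration, reducible two-type processes with infinite variance were treated under regularity assumptions on the generating functions by \citet{zubkov82}, \citet{vatutin86} and \citet{smadi16}. The tail of a critical stationary law was found for one type and regularly varying laws by \citet{guo24} and \citet{kevei25}. We are not aware of an explicit existence criterion for general reducible processes with a critical part or with infinite means.

In this paper we remove all hypotheses from the existence theorem of \citet{szucs14}. Our first theorem gives one integral test for each route along which the descendants of the immigrants can pass through the irreducible classes. It is not enough to test the classes one at a time, since each class changes the test for those that follow it. In the next two theorems we estimate the rate of convergence and the size of the stationary population, and we deduce criteria for geometric ergodicity and for finite moments. In the last theorem we find the optimal range of the constant in Sz\H ucs's geometric bound. Our two-sided estimates hold up to constants, and when there is no stationary distribution we do not separate null recurrence from transience.

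\section{Main results}
\label{sec:main}

Let $\Z_+=\{0,1,\dots\}$. We study the $\Z_+^p$-valued Markov chain
\[
\bX_n=\sum_{i=1}^p\sum_{k=1}^{X_{n-1,i}}\bxi_i(n,k)+\bfeta(n),\qquad n=1,2,\dots
\]
Here the $\bxi_i(n,k)$ are copies of an offspring vector $\bxi_i=(\xi_{i,1},\dots,\xi_{i,p})^\top$, the $\bfeta(n)$ are copies of an immigration vector $\bfeta=(\eta_1,\dots,\eta_p)^\top$, and all these copies and $\bX_0$ are independent. The laws of $\bxi_i$ and $\bfeta$ on $\Z_+^p$ are arbitrary. We only set aside the case $\bfeta\equiv\bnull$, in which the point mass at $\bnull$ is stationary. We write $P_\bx$ and $E_\bx$ when $\bX_0=\bx$. The symbol $\|\cdot\|$ is the $\ell^1$-norm, $\be_i$ is the $i$-th unit vector, $\bfone=(1,\dots,1)^\top$, and $\ind$ denotes an indicator. Inequalities and suprema of vectors are taken componentwise, and $A\asymp B$ means $cB\leq A\leq KB$ with constants $c,K\in(0,\infty)$.

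Let $\bM$ be the matrix of the means $M_{i,j}=E\xi_{i,j}\in[0,\infty]$, and draw an arrow from $i$ to $j$ if $M_{i,j}>0$. A type is \textit{active} if it can be reached along zero or more arrows from a type $j$ with $P(\eta_j\geq1)>0$. The set $\cZ$ of the states whose inactive coordinates vanish is closed for the chain. By a \textit{class} we mean a strongly connected component of the graph on the active types. A class is \textit{trivial} if it consists of one type without a loop. Let $\varrho_C$ be the spectral radius of $\bM_C=(M_{i,j})_{i,j\in C}$, with $\varrho_C=\infty$ if this matrix has an infinite entry. Put
\[
N_{i,C}=\sum_{j\in C}\xi_{i,j},\qquad N_{0,C}=\sum_{j\in C}\eta_j.
\]
The class $C$ is \textit{singular} if $N_{i,C}=1$ almost surely for every $i\in C$. We will use the classical extinction condition
\begin{equation}\label{eq:E}
\varrho_C\leq1\ \text{ for every class $C$, and no class is singular.}\tag{E}
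\end{equation}

Under \eqref{eq:E} we define, for $s\geq0$ and distinct classes $C$ and $D$,
\begin{gather*}
\psi_C(s)=\begin{cases}
s,&\varrho_C<1,\\
\sum_{i\in C}E\big[sN_{i,C}\wedge(sN_{i,C})^2\big],&\varrho_C=1,
\end{cases}\\
\varphi_{C,D}(s)=\sum_{i\in C}E[1\wedge sN_{i,D}],\qquad
\varphi_{0,D}(s)=E[1\wedge sN_{0,D}].
\end{gather*}
Each $\psi_C$ is an increasing bijection of $[0,\infty)$. If $C$ is a class or the symbol $0$, we write $C\to D$ when $D\neq C$ and $\varphi_{C,D}\not\equiv0$. A \textit{route} is a sequence $\gamma=(0\to C_1\to\dots\to C_k)$ with $k\geq1$. There are finitely many routes, and for each of them we set
\[
g_\gamma=\varphi_{0,C_1}\circ\psi_{C_1}^{-1}\circ\varphi_{C_1,C_2}\circ\dots\circ\psi_{C_{k-1}}^{-1}\circ\varphi_{C_{k-1},C_k},
\qquad \psi_\gamma=\psi_{C_k}.
\]
For $k=1$ this means $g_\gamma=\varphi_{0,C_1}$. Let $\Gamma$ be the set of the routes whose last class is nontrivial.

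\begin{theorem}\label{thm:existence}
The process has a stationary distribution if and only if \eqref{eq:E} holds and
\begin{equation}\label{eq:test}
\int_0^1\frac{g_\gamma(s)}{\psi_\gamma(s)}\,ds<\infty\qquad\text{for every }\gamma\in\Gamma.
\end{equation}
In this case exactly one stationary distribution $\pi$ is concentrated on $\cZ$, and
\[
d_\bx(n):=\sup_{B\subseteq\Z_+^p}\big|P_\bx(\bX_n\in B)-\pi(B)\big|\to0,\qquad n\to\infty,\quad \bx\in\cZ.
\]
\end{theorem}

For $p=1$ condition \eqref{eq:test} is equivalent to the test of \citet{foster71}. If $\bM$ is finite and subcritical, then $\psi_\gamma(s)=s$ and $g_\gamma\asymp\varphi_{0,C_1}$ on $[0,1]$. The test then reads $E\log(1+N_{0,C_1})<\infty$, and we recover Theorem 2 of \citet{szucs14}.

Once means between classes may be infinite, logarithmic moments no longer decide the question. For example, let $0\to\{1\}\to\{2\}$ be the only arrows between classes, let $M_{1,1},M_{2,2}\in(0,1)$, and suppose that $P(\eta_1>x)\asymp x^{-\beta}$ and $P(\xi_{1,2}>x)\asymp(\log x)^{-\nu}$ for large $x$, where $0<\beta<1$ and $\nu>0$. The longer route has $g_\gamma(s)\asymp(\log(1/s))^{-\beta\nu}$ near $0$, so a stationary distribution exists if and only if $\beta\nu>1$. A critical example is given in Corollary \ref{cor:chain}.

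We turn to the rate of convergence. For $t\geq0$ and $x>0$ define $\omega_C(t,x)$ by
\[
\int_{\omega_C(t,x)}^x\frac{ds}{\psi_C(s)}=t\quad\text{if $C$ is nontrivial},\qquad
\omega_C(t,x)=x\ind_{\{t<1\}}\quad\text{if $C$ is trivial}.
\]
This makes sense because $\psi_C(s)=O(s)$ as $s\to0$. For a route $\gamma$ with last class $C$ put $\omega_\gamma(t)=\omega_C(t,1)$, and consider the remainders of the integrals in \eqref{eq:test}:
\[
R(t)=\sum_{\gamma\in\Gamma}\int_0^{\omega_\gamma(t)}\frac{g_\gamma(s)}{\psi_\gamma(s)}\,ds.
\]

\begin{theorem}\label{thm:rate}
If a stationary distribution exists, then there is a constant $K\geq1$ such that for all $n\geq K$ and $\bx\in\cZ$
\[
d_\bnull(n)\geq K^{-1}R(Kn),\qquad d_\bx(n)\leq K(1+\|\bx\|)R(n/K).
\]
\end{theorem}

Call the process \textit{geometrically ergodic} if $\pi$ exists and there is a $\lambda<1$ such that $d_\bx(n)=O(\lambda^n)$ for each $\bx\in\cZ$. Let $I$ be the set of the active types from which a nontrivial class can be reached along zero or more arrows. The following criterion replaces the sufficient condition in Corollary 5 of \citet{szucs14}.

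\begin{corollary}\label{cor:geom}
The process is geometrically ergodic if and only if both of the following hold.
\begin{enumerate}
\item We have $\varrho_C<1$ for every class $C$.
\item For some $\varepsilon>0$ we have $E\eta_j^\varepsilon<\infty$ and $E\xi_{i,j}^\varepsilon<\infty$ for all active $i$ and all $j\in I$.
\end{enumerate}
\end{corollary}

Next we estimate the size of a random vector $\tX$ with law $\pi$. For a nonincreasing function $b:[0,\infty)\to[0,\infty)$ put
\[
\cM_C[b]=\inf_{T\geq0}\bigg\{\int_0^Tb(t)\,dt+\psi_C^{-1}(b(T))\bigg\}.
\]
Fix $u\in(0,1]$. Beginning with the classes from which no other class can be reached, define recursively
\begin{equation}\label{eq:profiles}
\begin{gathered}
b_C^u(t)=\sum_{D:\,C\to D}\varphi_{C,D}\big(y_D^u(t)\big),\qquad
\mu_C^u=u+\cM_C[b_C^u],\\
y_C^u(t)=\omega_C(t,\mu_C^u)+\min\big\{\mu_C^u,\psi_C^{-1}(b_C^u(t))\big\}.
\end{gathered}
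\end{equation}
Finally, define $b_0^u$ by the first formula with $C=0$, and let $\Phi(u)=\int_0^\infty b_0^u(t)\,dt$. The recursion has one step for each class. Its functions are nonincreasing in $t$ and nondecreasing in $u$.

\begin{theorem}\label{thm:moments}
If a stationary distribution exists, then
\begin{equation}\label{eq:truncated}
E\big[1\wedge u\|\tX\|\big]\asymp\Phi(u),\qquad 0<u\leq1.
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item For $0<\alpha<1$ we have $E\|\tX\|^\alpha<\infty$ if and only if $\int_0^1\Phi(u)u^{-1-\alpha}\,du<\infty$.
\item For $\alpha\geq1$ we have $E\|\tX\|^\alpha<\infty$ if and only if $\varrho_C<1$ for every class, $E\|\bfeta\|^\alpha<\infty$, and $E\|\bxi_i\|^\alpha<\infty$ for every active $i$.
\end{enumerate}
\end{theorem}

Apart from the easy necessity of subcriticality, part (ii) is due to \citet{szucs14}, and it is included to cover all orders. His Theorem 4 also proves the inequality \eqref{eq:weighted} below for some $a_1>1$. We determine all possible values of $a_1$. Let $\varrho=\max_C\varrho_C$, and let $\cF_\alpha$ be the set of the functions $f$ on $\Z_+^p$ with $|f(\bx)|\leq\|\bx\|^\alpha+1$.

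\begin{theorem}\label{thm:weighted}
For $\alpha>0$ and $a_1>1$ the following are equivalent.
\begin{enumerate}
\item The law $\pi$ exists, $E\|\tX\|^\alpha<\infty$, and for some $a_2<\infty$
\begin{equation}\label{eq:weighted}
\sum_{n=0}^\infty a_1^n\sup_{f\in\cF_\alpha}\big|E_\bx f(\bX_n)-Ef(\tX)\big|\leq a_2\big(\|\bx\|^\alpha+1\big),\qquad\bx\in\cZ.
\end{equation}
\item We have $E\|\bfeta\|^\alpha<\infty$, $E\|\bxi_i\|^{\alpha\vee1}<\infty$ for every active $i$, and $a_1\varrho^{\alpha\wedge1}<1$.
\end{enumerate}
\end{theorem}

We close the section by evaluating our formulas for a chain of critical types.

\begin{corollary}\label{cor:chain}
Suppose that only type $1$ immigrates, with $0<E\eta_1<\infty$. Let $M_{i,i}=1$ for all $i$, let $0<M_{i,i+1}<\infty$ for $i<p$, and let all other means be zero. Assume that $P(\xi_{i,i}>x)\asymp x^{-1-\tau_i}$ for $x\geq1$, where $0<\tau_i<1$. Define
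\[
\sigma_p=\tau_p,\qquad\sigma_i=\max\{\tau_i,(1+\tau_i)\sigma_{i+1}\},\quad i<p.
\]
Then a stationary distribution exists if and only if $\sigma_1<1$. In this case, for large $n$ and $x$,
\[
d_\bnull(n)\asymp n^{1-1/\sigma_1},\qquad P\big(\|\tX\|>x\big)\asymp x^{-\kappa},
\]
where
\[
\kappa=(1-\sigma_1)\prod_{i=1}^{p-1}\max\Big\{1-\sigma_{i+1},\frac1{1+\tau_i}\Big\}.
\]
\end{corollary}

Each of these types alone has a stationary distribution under any immigration with finite mean. Yet two of them in a row, with $\tau_1=\tau_2=\tau$, have one if and only if $\tau<(\sqrt5-1)/2$. For $p=2$ the exponent $1/\sigma_1$ is the one known for the survival probability without immigration; see \citet{zubkov82} and \citet{vatutin86}.

\section{Proofs}

We first reduce the problems to estimates for the iterates of the offspring generating function. These estimates are then proved class by class, the main step being Proposition \ref{prop:key}. Since $\cZ$ is closed, we delete the inactive types and assume that all $p$ types are active. The deleted types matter only for the nonexistence claim, and the argument for it in Proposition \ref{prop:series} applies to the original process as well. The constants $c,K\in(0,\infty)$ may change from line to line. They never depend on $n$, $t$, $u$ or on vector arguments.

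For $\bk\in\Z_+^p$ and $\bu\in[0,\infty)^p$ let
\[
\chi(\bk,\bu)=1-\prod_{j=1}^p\big(1-(u_j\wedge1)\big)^{k_j},\qquad
F_i(\bu)=E\chi(\bxi_i,\bu),\qquad H(\bu)=E\chi(\bfeta,\bu),
\]
where $0^0=1$. Let $F^n$ be the $n$-th iterate of $F=(F_1,\dots,F_p)^\top$.

Give the members of a population $\bk$ independent uniform labels from $(0,1)$, and call a member of type $j$ marked if its label is at most $u_j$. Then $\chi(\bk,\bu)$ is the probability that some member is marked, so it is subadditive in $\bu$ by the union bound. Also, $\theta\mapsto\chi(\bk,\theta\bu)$ is concave, because a product of nonnegative nonincreasing convex functions is convex. It follows that each of the continuous nondecreasing maps $J=F^n$ and $J=H\circ F^n$ satisfies
\begin{equation}\label{eq:subadd}
J(\bu+\bu')\leq J(\bu)+J(\bu'),\qquad J(\theta\bu)\geq\theta J(\bu),\quad0\leq\theta\leq1.
\end{equation}
We also have the elementary bounds
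\begin{gather}
\tfrac12(1\wedge\bk^\top\bu)\leq\chi(\bk,\bu)\leq1\wedge\bk^\top\bu,\label{eq:chi}\\
F_i(\bu)\geq P(\xi_{i,j}\geq1)u_j,\qquad H(\bu)\geq P(\eta_j\geq1)u_j,\qquad\bu\in[0,1]^p.\label{eq:arrow}
\end{gather}

We use the standard decomposition $\bX_n=\bY_n+\bZ_n$ (see \citealp{mode71}, and \citealp{szucs14}). Here $\bY_n$ counts the descendants of $\bX_0$, and the independent vector $\bZ_n$ counts the immigrants and their descendants. Let $\bU_0,\bU_1,\dots$ be independent, with $\bU_k$ distributed as the $k$-th generation descending from $\bfeta$. Then $\bZ_n$ has the law of $\sum_{k<n}\bU_k$. For $\bu\in[0,1]^p$ the branching property gives $E_{\be_i}\chi(\bY_n,\bu)=F^n(\bu)_i$ and $E\chi(\bU_n,\bu)=H(F^n(\bu))$. Put
\[
\bS_n=\sum_{k\geq n}\bU_k,\qquad h_n=H(F^n(\bfone))=P(\bU_n\neq\bnull),\qquad\Lambda(\bu)=\sum_{n=0}^\infty H(F^n(\bu)).
\]
The series criterion in the next statement is a classical reduction.

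\begin{proposition}\label{prop:series}
We always have $\|F^n(\bfone)\|\leq Kh_n$. A stationary distribution exists if and only if $\sum_nh_n<\infty$. In this case the law $\pi$ of $\bS_0$ is the only stationary distribution on $\cZ$, and for $\bx\in\cZ$ and $u\in(0,1]$
\[
d_\bnull(n)\geq c\sum_{k\geq n}h_k,\qquad d_\bx(n)\leq K(1+\|\bx\|)\sum_{k\geq n}h_k,\qquad
E\big[1\wedge u\|\tX\|\big]\asymp\Lambda(u\bfone).
\]
\end{proposition}

\begin{proof}
The sequence $F^n(\bfone)$ is nonincreasing, so \eqref{eq:arrow} gives $F^n(\bfone)_i\geq cF^n(\bfone)_j$ for each arrow from $i$ to $j$. Every type can be reached from an immigrating type, and the first claim follows from the bound for $H$ in \eqref{eq:arrow}.

If $\sum_nh_n=\infty$, then $\|\bZ_n\|\to\infty$ in probability by the second Borel--Cantelli lemma. Since $\bX_n\geq\bZ_n$ for any initial law, no law is stationary.

If $\sum_nh_n<\infty$, then $\bS_0$ is almost surely finite. With $\pi$ denoting its law, the coupling inequality yields
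\[
d_\bx(n)\leq P_\bx(\bY_n\neq\bnull)+P(\bS_n\neq\bnull)\leq\bx^\top F^n(\bfone)+\sum_{k\geq n}h_k.
\]
This proves the upper bound. Thus the chain converges to $\pi$ in total variation from every state of $\cZ$, so $\pi$ is stationary and is unique on $\cZ$. By independence,
\[
d_\bnull(n)\geq E2^{-\|\bZ_n\|}-E2^{-\|\bS_0\|}
=E2^{-\|\bZ_n\|}\big(1-E2^{-\|\bS_n\|}\big)\geq\tfrac12E2^{-\|\bS_0\|}\,P(\bS_n\neq\bnull),
\]
and $P(\bS_n\neq\bnull)\geq1-\exp(-\sum_{k\geq n}h_k)\geq c\sum_{k\geq n}h_k$. Finally,
$E\chi(\bS_0,u\bfone)=1-\prod_n(1-H(F^n(u\bfone)))$ lies between $1-e^{-\Lambda(u\bfone)}$ and $\Lambda(u\bfone)$. As $\Lambda(u\bfone)\leq\Lambda(\bfone)<\infty$, the last claim follows from \eqref{eq:chi}.
\end{proof}

In Propositions \ref{prop:drift}--\ref{prop:key} we assume \eqref{eq:E}. Let $\cQ$ be the set of the nondecreasing functions $g:[0,\infty)\to[0,\infty)$ such that $g(Ls)\leq Lg(s)$ for all $L\geq1$. This set is closed under composition. Its members satisfy $g(s)\geq sg(1)$ for $s\leq1$, and $g(s_1+\dots+s_k)\asymp g(s_1)+\dots+g(s_k)$ for fixed $k$. All the functions $\varphi_{C,D}$ belong to $\cQ$. So does $\psi_C^{-1}$, since
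\begin{equation}\label{eq:doubling}
L\psi_C(s)\leq\psi_C(Ls)\leq L^2\psi_C(s),\qquad L\geq1.
\end{equation}
The first of these inequalities also gives $\int_{Ly}^{Lx}ds/\psi_C(s)\leq\int_y^xds/\psi_C(s)$ for $0<y\leq x$, whence
\begin{equation}\label{eq:omega}
\omega_C(t,x)\leq\omega_C(t,Lx)\leq L\omega_C(t,x),\qquad L\geq1.
\end{equation}

For nonnegative nonincreasing functions of $t\geq0$ we write $f(t)\approx g(t)$ if
\[
f(t)\leq Kg(t/K)\quad\text{and}\quad g(t)\leq Kf(t/K),\qquad t\geq0,
\]
with a constant $K\geq1$. This is an equivalence relation. It is preserved by finite sums, by minima, by applying a member of $\cQ$, and by integration over $[t,\infty)$. Furthermore,
\begin{equation}\label{eq:M stable}
f(t)\approx g(t)\quad\text{implies}\quad\cM_C[f]\asymp\cM_C[g].
\end{equation}
Indeed, the expression minimized in $\cM_C[f]$, taken at $KT$, is at most $K^2$ times the one for $g$ taken at $T$.

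Fix a class $C$. We split vectors as $\bu=(\bv,\bz)$, where $\bv=\bu_C$ consists of the coordinates in $C$ and $\bz$ consists of the remaining, \textit{outer} coordinates. Let $\bw$ and $\br$ be strictly positive left and right eigenvectors of $\bM_C$ for the eigenvalue $\varrho_C$, with $\|\bw\|=\|\br\|=1$. They exist by the Perron--Frobenius theorem, and both equal $1$ for a trivial class. Define
\[
G(\bv)=F_C(\bv,\bnull),\qquad\beta(\bz)=\bw^\top F_C(\bnull,\bz).
\]
Call $\bv\in[0,1]^C$ \textit{balanced} if $v_i\geq P(\xi_{i,j}\geq1)v_j$ for all $i,j\in C$. A balanced vector satisfies $\min_iv_i\geq c\|\bv\|$, since $C$ is strongly connected. By \eqref{eq:arrow}, every $\bv\in[0,1]^C$ with $G(\bv)\leq\bv$ is balanced.

\begin{proposition}\label{prop:drift}
For all $(\bv,\bz)\in[0,1]^p$ we have
\begin{equation}\label{eq:drift}
\tfrac12\beta(\bz)-K\psi_C(\|\bv\|)\leq\bw^\top F_C(\bv,\bz)-\bw^\top\bv\leq\beta(\bz)-c\,\psi_C\big(\min_iv_i\big).
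\end{equation}
\end{proposition}

\begin{proof}
We first show that $\Delta=\bw^\top\bv-\bw^\top G(\bv)$ satisfies
\begin{equation}\label{eq:loss}
c\,\psi_C\big(\min_iv_i\big)\leq\Delta\leq\psi_C(\|\bv\|).
\end{equation}
If $\varrho_C<1$, this follows from $\bnull\leq G(\bv)\leq\bM_C\bv$. Let $\varrho_C=1$. Then
\[
\Delta=\sum_{i\in C}w_iE\bigg[\sum_{j\in C}\xi_{i,j}v_j-\chi\big(\bxi_i,(\bv,\bnull)\big)\bigg].
\]
Given $\bxi_i$, the expression in brackets is the mean of $(S-1)_+$, where $S$ is the number of marked children. Hence it is nondecreasing in $\bv$, and it lies between $\ell_N(\min_jv_j)$ and $\ell_N(\max_jv_j)$, where $N=N_{i,C}$ and $\ell_N(s)=Ns-1+(1-s)^N$. We have $\ell_0=\ell_1=0$. For $N\geq2$ and $s\in[0,1]$, the formula $\ell_N(s)=N\int_0^s(1-(1-x)^{N-1})\,dx$ and \eqref{eq:chi} give
\[
\tfrac1{16}\big(Ns\wedge(Ns)^2\big)\leq\ell_N(s)\leq Ns\wedge(Ns)^2.
\]
To get \eqref{eq:loss} it remains to absorb the contribution of the events $\{N_{i,C}=1\}$ to $\psi_C(s)$, which is at most $ps^2$. Now $P(N_{i,C}\geq2)>0$ for some $i\in C$. Otherwise $\bM_C$ would be an irreducible substochastic matrix with spectral radius $1$, hence stochastic, and $C$ would be singular. So the events $\{N_{i,C}\geq2\}$ contribute at least $cs^2$, and \eqref{eq:loss} follows.

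Next put $\chi_1=\chi(\bxi_i,(\bv,\bnull))$ and $\chi_2=\chi(\bxi_i,(\bnull,\bz))$. Then $F_i(\bv,\bz)-G_i(\bv)=E[\chi_2(1-\chi_1)]$. Since $\chi_1\leq N_{i,C}\|\bv\|$, we have
\[
\tfrac12\chi_2-\ind_{\{N_{i,C}\|\bv\|>1/2\}}\leq\chi_2(1-\chi_1)\leq\chi_2.
\]
The inequality $\ind_{\{x>1/2\}}\leq4(x\wedge x^2)$ shows that the indicator has mean at most $K\psi_C(\|\bv\|)$, both for $\varrho_C=1$ and for $\varrho_C<1$. Taking expectations, summing with the weights $w_i$ and using \eqref{eq:loss}, we obtain \eqref{eq:drift}.
\end{proof}

The next statement describes a class whose outer coordinates are zero or are held fixed.

\begin{proposition}\label{prop:class}
\begin{enumerate}
\item Uniformly in the balanced vectors $\bv\neq\bnull$ we have $\|G^{\fl t}(\bv)\|\asymp s_{\fl t}$, where $s_n$ is a nonincreasing sequence, depending on $\bv$, with $s_{\fl t}\approx\omega_C(t,\|\bv\|)$.
\item For every outer vector $\bz$ with entries in $[0,1]$ there is a $\bv^*\in[0,1]^C$ such that $F_C(\bv^*,\bz)=\bv^*$ and $\|\bv^*\|\asymp\psi_C^{-1}(\beta(\bz))$.
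\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $C$ is trivial, then $G=0$ and $\|G^{\fl t}(\bv)\|=\omega_C(t,\|\bv\|)$. Let $C$ be nontrivial, and put $x=\min_iv_i$ and $s_n=\bw^\top G^n(x\br)$. Since $x\br\leq\bv\leq Kx\br$, property \eqref{eq:subadd}, which also holds for $G^n$, gives $\|G^n(\bv)\|\asymp s_n$.

As $G(x\br)\leq x\bM_C\br\leq x\br$, the vectors $G^n(x\br)$ are nonincreasing in $n$, and therefore balanced. So \eqref{eq:loss} and \eqref{eq:doubling} give $s_n-s_{n+1}\asymp\psi_C(s_n)$. There is an arrow inside $C$, so \eqref{eq:arrow} gives $s_{n+1}\geq cs_n$. Consequently $\int_{s_{n+1}}^{s_n}ds/\psi_C(s)\asymp1$, and summation yields
\[
\omega_C(Kn,s_0)\leq s_n\leq\omega_C(cn,s_0).
\]
Since $\psi_C(s)\leq\psi_C(1)s$ on $[0,1]$, we have $\omega_C(c\fl t,s_0)\leq e^{c\psi_C(1)}\omega_C(ct,s_0)$. The claim now follows from $s_0\asymp\|\bv\|$ and \eqref{eq:omega}.

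(ii) The iterates of $F_C(\cdot,\bz)$ started at $\bnull$ increase to a fixed point $\bv^*$. It is balanced because $G(\bv^*)\leq\bv^*$. At this point the middle term of \eqref{eq:drift} vanishes, so $\psi_C(\|\bv^*\|)\asymp\beta(\bz)$. It remains to apply $\psi_C^{-1}\in\cQ$.
\end{proof}

The orbit of $u\bfone$ under $F$ need not be monotone, and it may oscillate on a periodic class. We therefore work with its least nonincreasing majorant. For $u\in(0,1]$ put
\[
\bq(k)=F^k(u\bfone),\qquad\oq(t)=\sup_{k\geq\fl t}\bq(k),\qquad\bmm=\oq(0).
\]

\begin{proposition}\label{prop:key}
Uniformly in $u\in(0,1]$ we have $\|\oq_C(t)\|\approx y_C^u(t)$ for every class $C$, and
\[
H(\oq(t))\approx b_0^u(t),\qquad\Lambda(u\bfone)\asymp\Phi(u).
\]
In the last relation both sides may be infinite.
\end{proposition}

\begin{proof}
\textit{Step 1: the majorant.} For $k\geq n$ we have $\bq(k)=F^n(\bq(k-n))\leq F^n(\bmm)$. On the other hand, monotonicity and continuity give $F^n(m_i\be_i)=\sup_kF^n(q_i(k)\be_i)\leq\oq(n)$ for every $i$. By \eqref{eq:subadd} it follows that
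\begin{equation}\label{eq:majorant}
\oq(n)\leq F^n(\bmm)\leq p\,\oq(n).
\end{equation}
Similarly, by monotone convergence, $\Lambda(m_i\be_i)=\sup_k\Lambda(q_i(k)\be_i)\leq\sup_k\Lambda(\bq(k))\leq\Lambda(u\bfone)$. Hence
\begin{equation}\label{eq:Lambda}
\Lambda(u\bfone)\leq\int_0^\infty H(\oq(t))\,dt\leq\Lambda(\bmm)\leq p\,\Lambda(u\bfone).
\end{equation}
For $k\geq n$ we have $\overline q_i(n)\geq q_i(k+1)\geq P(\xi_{i,j}\geq1)q_j(k)$. Thus $\oq_D(n)$ is balanced for every class $D$.

Fix $C$, let $\bz(n)$ be the outer part of $\oq(n)$, and put $\beta_n=\beta(\bz(n))$. Balancedness and \eqref{eq:chi} show that
\begin{equation}\label{eq:input}
\beta_n\asymp\sum_{D:\,C\to D}\varphi_{C,D}\big(\|\oq_D(n)\|\big),\qquad
H(\oq(n))\asymp\sum_{D:\,0\to D}\varphi_{0,D}\big(\|\oq_D(n)\|\big).
\end{equation}
In view of \eqref{eq:Lambda} and \eqref{eq:input}, it is enough to prove $\|\oq_C(t)\|\approx y_C^u(t)$. The graph of the classes has no cycles, so by induction we may assume this relation for all $D$ with $C\to D$. Then
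\begin{equation}\label{eq:IH}
\beta_{\fl t}\approx b_C^u(t),
\end{equation}
both sides being zero if there is no such $D$. Let $\bv_n^*$ be the fixed point given by Proposition \ref{prop:class}(ii) for $\bz(n)$, and write $x=\|\bmm_C\|$. Note that $x\geq u>0$.

\textit{Step 2: the shape of $\oq_C$.} For integers $k\geq T\geq0$ and $j\geq0$ we claim that
\begin{equation}\label{eq:super}
\bq_C(k+j)\leq G^j(\bq_C(k))+\bv_T^*.
\end{equation}
This is clear for $j=0$. The outer part of $\bq(k+j)$ is at most $\bz(T)$, and by \eqref{eq:subadd}
\[
F_C(\bv+\bv_T^*,\bz(T))\leq G(\bv)+F_C(\bv_T^*,\bz(T))=G(\bv)+\bv_T^*
\]
for every $\bv\geq\bnull$. So \eqref{eq:super} follows by induction on $j$. Taking $j=T$ and the supremum over $k\geq T$, we get $\oq_C(2T)\leq G^T(\bmm_C)+\bv_T^*$. Since also $\|\oq_C(t)\|\leq x$, we conclude that
\begin{equation}\label{eq:upper}
\|\oq_C(t)\|\leq\|G^T(\bmm_C)\|+\min\{x,\|\bv_T^*\|\},\qquad T=\fl{t/2}.
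\end{equation}

For the lower bound fix $n$, and let $\theta$ be the largest number in $[0,1]$ with $\theta\bv_n^*\leq\bmm_C$. As $\bmm_C$ is balanced, $\|\theta\bv_n^*\|\geq c\min\{x,\|\bv_n^*\|\}$. By \eqref{eq:subadd},
\[
F_C(\theta\bv_n^*,\bz(n))\geq F_C(\theta\bv_n^*,\theta\bz(n))\geq\theta\bv_n^*.
\]
By \eqref{eq:majorant}, the outer part of $F^k(\bmm)$ is at least $\bz(n)$ for $k\leq n$. Induction on $k$ therefore gives $F^n(\bmm)_C\geq\theta\bv_n^*$. Clearly $F^n(\bmm)_C\geq G^n(\bmm_C)$ as well. Using \eqref{eq:majorant} once more, we get
\begin{equation}\label{eq:lower}
\|\oq_C(n)\|\geq c\big(\|G^n(\bmm_C)\|+\min\{x,\|\bv_n^*\|\}\big).
\end{equation}
Inequalities \eqref{eq:upper} and \eqref{eq:lower}, together with Proposition \ref{prop:class} and \eqref{eq:IH}, yield
\[
\|\oq_C(t)\|\approx\omega_C(t,x)+\min\big\{x,\psi_C^{-1}(b_C^u(t))\big\}.
\]
By \eqref{eq:profiles} and \eqref{eq:omega} it remains to show that $x\asymp\mu_C^u$.

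\textit{Step 3: the height of $\oq_C$.} By \eqref{eq:M stable} and \eqref{eq:IH} we have $\mu_C^u\asymp u+A$, where
\[
A=\cM_C[\beta_{\fl{\cdot}}]=\inf_{T\in\Z_+}\bigg\{\sum_{k<T}\beta_k+\psi_C^{-1}(\beta_T)\bigg\}.
\]
The right inequality in \eqref{eq:drift} gives $\bw^\top\bq_C(k+1)\leq\bw^\top\bq_C(k)+\beta_k$ and $\bw^\top G(\bv)\leq\bw^\top\bv$. Use the first of these up to time $T$, and afterwards use the second together with \eqref{eq:super} for $k=T$. For all $n$ and $T$ we obtain
\[
\bw^\top\bq_C(n)\leq u+\sum_{k<T}\beta_k+\bw^\top\bv_T^*.
\]
Since $\|\bv_T^*\|\leq K\psi_C^{-1}(\beta_T)$, this proves $x\leq K(u+A)$.

Conversely, apply the left inequality in \eqref{eq:drift} at the points $F^k(\bmm)$. By \eqref{eq:majorant}, their $C$-parts have norm at most $px$ and their outer parts are at least $\bz(k)$. Summing over $k<T$ and using \eqref{eq:doubling}, we find a constant $K_0>0$ such that
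\[
\sum_{k<T}\big(\tfrac12\beta_k-K_0\psi_C(x)\big)\leq\bw^\top F^T(\bmm)_C\leq px,\qquad T\in\Z_+.
\]
Let $T$ be the first index with $\beta_T\leq4K_0\psi_C(x)$. It is finite, for otherwise every term on the left would exceed $K_0\psi_C(x)>0$. For this $T$ we get $\sum_{k<T}\beta_k\leq4px$ and $\psi_C^{-1}(\beta_T)\leq Kx$. Hence $u+A\leq Kx$, as required.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:existence} and \ref{thm:rate}]
Suppose first that \eqref{eq:E} fails for a class $C$. If $C$ is singular, then $F^n(\bfone)_i=1$ for all $i\in C$. If $\varrho_C>1$, then for large $L$ the irreducible matrix $(E[\xi_{i,j}\wedge L])_{i,j\in C}$ has a Perron root $\varrho'>1$ with a positive right eigenvector $\br'$. This includes the case $\varrho_C=\infty$, since every arrow inside $C$ lies on a cycle. Truncating the offspring numbers can only decrease $F$, so
\[
F_C(\varepsilon\br',\bnull)\geq\varepsilon\varrho'\br'+o(\varepsilon)\geq\varepsilon\br'
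\]
for small $\varepsilon>0$. By induction $F^n(\bfone)_C\geq\varepsilon\br'$ for all $n$. In both cases Proposition \ref{prop:series} gives $\inf_nh_n>0$, and there is no stationary distribution.

Now assume \eqref{eq:E} and take $u=1$. The orbit $\bq(n)$ is then nonincreasing, so Proposition \ref{prop:key} gives $h_{\fl t}\approx b_0^1(t)$. The functions $b_C^1$ are bounded and $1\leq\mu_C^1<\infty$. Hence \eqref{eq:profiles} simplifies to
\[
y_C^1(t)\asymp\omega_C(t,1)+\sum_{D:\,C\to D}\psi_C^{-1}\big(\varphi_{C,D}(y_D^1(t))\big).
\]
Substitute this repeatedly into the definition of $b_0^1$. Members of $\cQ$ distribute over finite sums up to constants, so
\[
b_0^1(t)\asymp\sum_\gamma g_\gamma(\omega_\gamma(t)),
\]
where the sum runs over all routes. The routes outside $\Gamma$ contribute nothing for $t\geq1$. For $\gamma\in\Gamma$ we have $\omega_\gamma'=-\psi_\gamma(\omega_\gamma)$ and $\omega_\gamma(t)\to0$, so a change of variables gives
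\begin{equation}\label{eq:R}
R(t)=\sum_{\gamma\in\Gamma}\int_t^\infty g_\gamma(\omega_\gamma(s))\,ds.
\end{equation}
Therefore, for a suitable $K$,
\[
K^{-1}R(Kn)\leq\sum_{k\geq n}h_k\leq KR(n/K),\qquad n\geq K.
\]
The integrands in \eqref{eq:test} are continuous on $(0,1]$, so for any $t$ the value $R(t)$ is finite exactly when \eqref{eq:test} holds. Both theorems now follow from Proposition \ref{prop:series}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geom}]
For a nonnegative variable $N$ and $\varepsilon\in(0,1]$ we have
$P(N\geq1/s)\leq E[1\wedge sN]\leq s^\varepsilon EN^\varepsilon$. Thus $N$ has a finite moment of some positive order if and only if $E[1\wedge sN]=O(s^\varepsilon)$ as $s\to0$ for some $\varepsilon>0$. The arrows occurring in the routes of $\Gamma$ are exactly the arrows $C\to D$ with $D\subseteq I$, where $C$ is a class or $0$. Under (i) the means inside the classes are finite. So, under (i), condition (ii) says that every factor $\varphi$ of every $g_\gamma$, $\gamma\in\Gamma$, is $O(s^\varepsilon)$ for some $\varepsilon>0$.

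If (i) and (ii) hold, then $\psi_\gamma(s)=s$, $\omega_\gamma(t)=e^{-t}$ and $g_\gamma(s)=O(s^c)$ for all $\gamma\in\Gamma$. Hence \eqref{eq:test} holds, $R(t)=O(e^{-ct})$, and Theorem \ref{thm:rate} applies.

Conversely, geometric ergodicity and Theorem \ref{thm:rate} give $R(t)=O(e^{-ct})$. By \eqref{eq:R},
\[
g_\gamma(1)\,\omega_\gamma(t+1)\leq g_\gamma(\omega_\gamma(t+1))\leq R(t)=O(e^{-ct}),\qquad\gamma\in\Gamma,
\]
where $g_\gamma(1)>0$. If the last class $C$ of $\gamma$ had $\varrho_C=1$, then dominated convergence would give $\psi_\gamma(s)=o(s)$ as $s\to0$. This would imply $\log\omega_\gamma(t)=o(t)$, a contradiction. Every nontrivial class ends a route in $\Gamma$, so (i) holds. Now $\omega_\gamma(t)=e^{-t}$, and the same display gives $g_\gamma(s)=O(s^c)$. Each factor of $g_\gamma$ belongs to $\cQ$ and is bounded below by a positive multiple of the identity on bounded intervals. Hence each factor is at most $Kg_\gamma$ on $[0,1]$, which proves (ii).
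\end{proof}

For the remaining theorems we need a moment bound for the process without immigration. Its proof follows the recursion of \citet{kevei20}, with a weighted norm that keeps track of the rate. From now on the constants may also depend on $\alpha$ and $\lambda$.

\begin{proposition}\label{prop:decay}
Let $\alpha>0$ and $\varrho<\lambda<1$. If $E\|\bfeta\|^\alpha<\infty$ and $E\|\bxi_i\|^{\alpha\vee1}<\infty$ for all $i$, then $\pi$ exists and
\[
E_\bx\|\bY_n\|^\alpha\leq K\lambda^{n(\alpha\wedge1)}\|\bx\|^\alpha,\qquad E\|\bS_n\|^\alpha\leq K\lambda^{n(\alpha\wedge1)}.
\]
\end{proposition}

\begin{proof}
The matrix $\bM$ is finite and has spectral radius $\varrho$. Choose $\lambda_0\in(\varrho,\lambda)$ and put $\bv=\sum_{k\geq0}\lambda_0^{-k}\bM^k\bfone$. Then $\bv\geq\bfone$ and $\bM\bv\leq\lambda_0\bv$. Thus $W_n=\bv^\top\bY_n$ satisfies $E_\bx W_n\leq\lambda_0^n\bv^\top\bx$, and for $\alpha\leq1$ the first bound follows from Jensen's inequality.

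Let $\alpha>1$. The law of large numbers in $L^\alpha$, applied to each type, gives
$(E_\bx|W_1-E_\bx W_1|^\alpha)^{1/\alpha}=o(\|\bx\|)$ as $\|\bx\|\to\infty$. Since $\lambda_0^\alpha<\lambda$, we have $E_\bx W_1^\alpha\leq\lambda(\bv^\top\bx)^\alpha$ except for finitely many nonzero states. Hence $E_\bx W_1^\alpha\leq\lambda(\bv^\top\bx)^\alpha+K\bv^\top\bx$ for all $\bx$. Iteration gives
\[
E_\bx W_n^\alpha\leq\lambda^n(\bv^\top\bx)^\alpha+K\sum_{k<n}\lambda^{n-1-k}\lambda_0^k\,\bv^\top\bx\leq K\lambda^n\|\bx\|^\alpha.
\]

In both cases, conditioning on the immigration vector gives $h_k\leq E\|\bU_k\|^\alpha\leq K\lambda^{k(\alpha\wedge1)}$. So $\pi$ exists. The second bound follows from the subadditivity of $s\mapsto s^\alpha$ if $\alpha\leq1$, and from Minkowski's inequality if $\alpha>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Relation \eqref{eq:truncated} follows from Propositions \ref{prop:series} and \ref{prop:key}. It implies (i) by Fubini's theorem, because $\int_0^1(1\wedge ux)u^{-1-\alpha}\,du\asymp x^\alpha$ for $x\in\Z_+$ when $0<\alpha<1$.

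The sufficiency in (ii) is Proposition \ref{prop:decay} with $n=0$. For the necessity, note that $P(\widetilde X_i\geq1)>0$ for every active type. As in \citet{szucs14}, one step of the stationary chain shows that for any $\alpha>0$
\begin{equation}\label{eq:necessary}
E\|\tX\|^\alpha\geq E\|\bfeta\|^\alpha,\qquad E\|\tX\|^\alpha\geq P(\widetilde X_i\geq1)E\|\bxi_i\|^\alpha.
\end{equation}
This gives the moment conditions. As $\alpha\geq1$, the vector $E\tX$ is finite and strictly positive, and $E\tX=\bM^\top E\tX+E\bfeta$. Every class $C$ receives immigrants or children from another class, so $E\tX_C-\bM_C^\top E\tX_C$ is nonnegative and nonzero. Multiplying by $\br^\top$, we get $(1-\varrho_C)\br^\top E\tX_C>0$, and thus $\varrho_C<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Assume (ii), and choose $\lambda\in(\varrho,1)$ with $a_1\lambda^{\alpha\wedge1}<1$. By Proposition \ref{prop:decay} the law $\pi$ exists and $E\|\bZ_n\|^\alpha\leq E\|\tX\|^\alpha<\infty$. If $\bZ$ and $\bY$ are independent $\Z_+^p$-valued vectors and $f\in\cF_\alpha$, then
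\[
E|f(\bZ+\bY)-f(\bZ)|\leq KE\big[(1+\|\bZ\|^\alpha+\|\bY\|^\alpha)\ind_{\{\bY\neq\bnull\}}\big]
\leq K\big(1+E\|\bZ\|^\alpha\big)E\|\bY\|^\alpha.
\]
Apply this to $\bX_n=\bZ_n+\bY_n$ and to $\bS_0=\sum_{k<n}\bU_k+\bS_n$. By Proposition \ref{prop:decay}, the supremum in \eqref{eq:weighted} is at most $K\lambda^{n(\alpha\wedge1)}(\|\bx\|^\alpha+1)$, and (i) follows.

Assume (i). The moments of order $\alpha$ of $\bfeta$ and $\bxi_i$ are finite by \eqref{eq:necessary}. Taking $f=\|\cdot\|^\alpha$ and $\bx=L\be_i$ in \eqref{eq:weighted}, we get for all positive integers $L$ and $N$
\[
\sum_{n=0}^Na_1^n\big(E_{L\be_i}\|\bY_n\|^\alpha-E\|\tX\|^\alpha\big)\leq a_2(L^\alpha+1).
\]
Divide by $L^\alpha$ and let first $L\to\infty$, then $N\to\infty$. The strong law of large numbers for nonnegative variables, with possibly infinite mean, and Fatou's lemma give
$\sum_na_1^n(E_{\be_i}\|\bY_n\|)^\alpha\leq a_2$. The term $n=1$ shows that $\bM$ is finite. The number $\max_iE_{\be_i}\|\bY_n\|$ is the largest row sum of $\bM^n$, so it is at least $\varrho^n$. Therefore $a_1\varrho^\alpha<1$, which proves (ii) for $\alpha\leq1$.

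If $\alpha>1$, then $\|\cdot\|\in\cF_\alpha$ and $E_{\be_i}\|\bX_n\|-E_\bnull\|\bX_n\|=E_{\be_i}\|\bY_n\|$. Applying \eqref{eq:weighted} at $\be_i$ and at $\bnull$, we get $\sum_na_1^nE_{\be_i}\|\bY_n\|<\infty$ for every $i$. Hence $a_1\varrho<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chain}]
The classes are the single types, and \eqref{eq:E} holds. On bounded intervals we have $\psi_i(s)\asymp s^{1+\tau_i}$ and $\varphi_{i-1,i}(s)\asymp s$. Hence $\omega_i(t,x)\asymp x\wedge t^{-1/\tau_i}$ for bounded $x$. The route ending at type $k$ has $g_\gamma(s)\asymp s^{1/\Pi_k}$, where $\Pi_k=\prod_{j<k}(1+\tau_j)$. Its integral converges exactly when $\tau_k\Pi_k<1$, and then it contributes a term of order $t^{1-1/(\tau_k\Pi_k)}$ to $R(t)$ for $t\geq1$. Since $\sigma_1=\max_k\tau_k\Pi_k$, the first two claims follow from Theorems \ref{thm:existence} and \ref{thm:rate}.

Let $\sigma_1<1$, so that all $\sigma_i<1$, and drop the superscript $u$. The numbers $\mu_i$ lie in $[u,K]$, and $\mu_p=u$. We show by backward induction that
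\[
y_i(t)\asymp\mu_i\wedge t^{-1/\sigma_i}\quad(i\leq p),\qquad
\mu_i\asymp\mu_{i+1}^{1-\sigma_{i+1}}\wedge\mu_{i+1}^{1/(1+\tau_i)}\quad(i<p).
\]
The case $i=p$ is clear. For $i<p$ the induction hypothesis gives $b_i(t)\asymp\mu_{i+1}\wedge t^{-1/\sigma_{i+1}}$. The choices $T\to\infty$ and $T=0$ in $\cM_i[b_i]$ give the upper bound for $\mu_i$; the term $u\leq\mu_{i+1}$ is absorbed. For the lower bound, the integral in $\cM_i[b_i]$ is at least $c\mu_{i+1}^{1-\sigma_{i+1}}$ when $T\geq\mu_{i+1}^{-\sigma_{i+1}}$, while the other term is at least $c\mu_{i+1}^{1/(1+\tau_i)}$ for smaller $T$. Now \eqref{eq:profiles} gives
\[
y_i(t)\asymp\big(\mu_i\wedge t^{-1/\tau_i}\big)+\big(\mu_i\wedge t^{-1/((1+\tau_i)\sigma_{i+1})}\big)\asymp\mu_i\wedge t^{-1/\sigma_i},
\]
which completes the induction.

It follows that $\Phi(u)\asymp\mu_1^{1-\sigma_1}\asymp u^\kappa$. By \eqref{eq:truncated} we get $\int_0^xP(\|\tX\|>s)\,ds\asymp x^{1-\kappa}$ for $x\geq1$, and in particular $P(\|\tX\|>x)\leq Kx^{-\kappa}$. Since $\kappa<1$, for a large fixed $L$ we also have
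\[
Lx\,P\big(\|\tX\|>x\big)\geq\int_x^{Lx}P\big(\|\tX\|>s\big)\,ds\geq(cL^{1-\kappa}-K)x^{1-\kappa}\geq x^{1-\kappa}.
\]
This is the matching lower bound.
\end{proof}

\end{document}
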